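\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{para}[Theorem]{}

\begin{document}

\title[The exponent in the fibered power theorem]{The exponent in the fibered power theorem is bounded in terms of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We prove that, if $X\to B$ is a family of complex varieties of general type, then its $n$-th fibered power dominates a variety of general type of the expected dimension as soon as $n$ exceeds a constant which depends only on $\dim X$. Neither the volume of the fibers nor the order of their automorphism groups enters the bound. For a family of curves of genus $g$, over a base of any dimension, $n=8g+4$ is enough, and this is optimal up to a factor smaller than two.

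\section{Introduction}

In the nineties, L. Caporaso, J. Harris and B. Mazur ([CHM]) found that the Bombieri--Lang conjecture would bound the number of rational points of a curve of genus $g\geq 2$ in terms of $g$ and of the number field alone. The geometric part of their argument is the {\it correlation theorem}: given a family $X\to B$ of such curves, the fibered power $X^n_B=X\times_B\cdots\times_B X$ dominates a positive dimensional variety of general type for $n$ large. The conjecture then forces any $n$ rational points on a common fiber to satisfy an algebraic relation. B. Hassett ([Ha]) extended the theorem to families of surfaces, and in 1997 D. Abramovich ([Ab]) proved it for fibers of general type of any dimension $r$. In this {\it fibered power theorem}, the variety of general type has dimension $nr+\Var f$, where $\Var f$ is the number of moduli of the family. See [AV] for arithmetic consequences and [AT] for pairs.

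These works leave open how large $n$ has to be. Their exponent depends on the family in two ways: the positivity of the relative canonical class has to outweigh the canonical class of the base, and pluricanonical forms have to be pushed down to a quotient by a finite group whose order is not controlled. The answer is known for particular families. A. Logan ([Lo]) gave bounds for the universal curve of genus $g\geq 4$, and the moduli space of $n$-pointed hyperelliptic curves is of general type exactly for $n\geq 4g+7$ ([Sc], [BM]). We know of no earlier bound valid for all families of a given dimension, or for all families of curves of a given genus.

In 2026, P. Cascini, J. Liu, C. Spicer and R. Svaldi ([CLSS]) proved that, if the canonical class $K_\cF$ of a log canonical algebraically integrable foliation on a smooth projective variety $X$ is big, then so is $K_X+kK_\cF$ for some $k$ depending only on $\dim X$. Such adjoint divisors had been studied on surfaces in [PS]. Their theorem is the foliated counterpart of a result of C. Hacon, J. McKernan and C. Xu on pairs ([HMX2]). In section 2, we use the result on pairs to remove the dependence on the finite group (prop.~\ref{quot}), and the result on foliations to treat families of maximal variation (prop.~\ref{maxvar}).

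In section 3, we combine the two cases and prove that the exponent in the fibered power theorem can be chosen to depend only on $\dim X$ (thm.~\ref{main}). For instance, a single exponent serves for all one-parameter families of curves, whatever their genus. This bound is not explicit, and it relies on the preprint [CLSS]. The appendix is independent of that preprint. There we show that $8g+4$ is an exponent for every family of curves of genus $g$ (prop.~\ref{curves}). Thus the worst exponent in genus $g$ grows linearly: it lies between $4g+7$ and $8g+4$. We do not determine its exact value. It also follows that, for any $N$, every subvariety of $M_{g,N}$ of dimension at least $11g+1$ is of general type (cor.~\ref{sub}).

\section{Pluricanonical forms on fibered powers}

\begin{para}\label{weights}
All varieties are irreducible and defined over $\CC$. We first recall the weight of a pluricanonical form at a valuation (compare [MN]).

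Let $K$ be a function field of transcendence degree $N$, and let $v$ be a divisorial valuation of $K$, always normalized to have value group $\ZZ$. Let $\Omega_v$ be the $\cO_v$-submodule of $\Omega_{K/\CC}$ generated by the forms $dz/z$, $z\in K^*$. If $v=\ord_E$ for a prime divisor $E$ on a smooth model $V$, this is the stalk of $\Omega_V(\log E)$ at the generic point of $E$. It is free with basis $dt/t,\ dy_2/y_2,\ldots,dy_N/y_N$, where $t$ is a uniformizer and the $y_j$ are units whose residues form a transcendence basis of the residue field.

A {\it $k$-canonical form} of $K$ is an element $\theta$ of $(\Omega^N_{K/\CC})^{\otimes k}$. Write $\theta=a\,\beta^{k}$, where $\beta$ generates $\wedge^N\Omega_v$. The {\it weight} of $\theta$ at $v$ is
$$
\wt_v\theta=\frac{v(a)}{k}=1+\frac{\ord_E\theta}{k}.
$$
Thus $\theta$ is {\it regular}, i.e.\ has no pole on the smooth projective models of $K$, if and only if all its weights are $\geq 1$. These models are of general type if and only if, for some $k$, the ratios of regular $k$-canonical forms generate a subfield of transcendence degree $N$. From the definition,
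$$
\wt_v\big(a\,(\phi_1\wedge\cdots\wedge\phi_N)^{k}\big)\geq v(a)/k\qquad\text{for }\phi_1,\ldots,\phi_N\in\Omega_v. \leqno(1)
$$
If $(V,D)$ is a pair, $k(K_V+D)$ is Cartier, and $\theta$ is a section of $k(K_V+D)$ near the center of $v$, then $\wt_v\theta$ is at least the log discrepancy of $v$ with respect to $(V,D)$.

Let $K_0\subset K$ be a subfield containing $\CC$. The restriction of $v$ to $K_0$ is either trivial, or equal to $e\,v_0$ with $v_0$ divisorial and $e\geq 1$ an integer. In the second case, the description above shows that a basis of $\Omega_{v_0}$ is part of a basis of $\Omega_v$. In particular, if $K/K_0$ is finite and $\theta$ comes from $K_0$, then
$$
\Omega_v=\cO_v\otimes\Omega_{v_0},\qquad \wt_v\theta=e\,\wt_{v_0}\theta. \leqno(2)
$$
We extend the exterior product to $k$-th powers by $a\beta^k\wedge a'\beta'^k=aa'(\beta\wedge\beta')^k$.
\end{para}

\begin{para}\label{families}
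By a {\it family} we mean a surjective morphism $f:X\to B$ of projective varieties whose geometric generic fiber is irreducible, of general type and of dimension $r\geq 1$. Only its birational class will matter. We write $X^n_B$ for the component of the $n$-th fibered power which dominates $B$, and $p_i:X^n_B\to X$ for the projections.

Stable varieties of given dimension and volume are parametrized by a proper Deligne--Mumford stack with projective coarse moduli space ([Ko2]). The canonical model of the generic fiber of $f$ gives a point of this stack. Let $\mathcal Z$ be a dense open substack of its reduced closure, over which the fibers of the universal family $\mathcal Y\to\mathcal Z$ are canonical models. For $n\geq 0$, let $W_n$ be a projective model of the coarse moduli space of $\mathcal Y^n_{\mathcal Z}$. The general point $z$ of $W_0$ corresponds to a canonical model $F_z$, distinct points giving varieties which are not birational. The fiber of $W_n$ over $z$ is birational to $F_z^n/\Aut F_z$, where the finite group $\Aut F_z$ acts diagonally. There is a dominant rational map
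$$
X^n_B\dashrightarrow W_n,\qquad \dim W_n=nr+\Var f, \leqno(3)
$$
where $\Var f=\dim W_0$. The family has {\it maximal variation} if $\Var f=\dim B$. Equivalently, each birational class occurs only finitely many times among the fibers over some dense open subset of $B$.

For $n\geq 1$, the group $\Aut F_z$ acts generically freely on $F_z^n$, so the general fibers of $W_{n+1}\dashrightarrow W_n$ are birational to the $F_z$. A fibration whose base and general fiber are of general type has a total space of general type ([Ko1]). Hence, if $n\geq1$ and $W_n$ is of general type, so is $W_{n'}$ for all $n'\geq n$.
\end{para}

\begin{para}\label{acc}
We begin with the fibers of $W_n$ over $W_0$. Set $I=\{1-1/e \ :\ e\geq 1\}\cup\{1\}$. This set satisfies the descending chain condition. Therefore, for each $r$, there is a rational number $\epsilon=\epsilon(r)\in(0,1)$ such that the following hold on every normal projective $\QQ$-factorial variety $V$ of dimension $r$, for every divisor $D$ with coefficients in $I$.
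\begin{itemize}
\item[(a)] If $E$ is a reduced divisor and $(V,D+(1-\epsilon)E)$ is log canonical, then $(V,D+E)$ is log canonical ([HMX2] thm.~1.1).
\item[(b)] If $(V,D)$ is log canonical and $K_V+D$ is big, then $K_V+(1-\epsilon)D$ is big ([HMX2] lemma~7.3; see also [BZ] thm.~8.1).
\end{itemize}
As in [HMX1], we regard a finite quotient of a variety of general type as a pair with coefficients in $I$.
\end{para}

\begin{Lemma}\label{forms}
Let $F$ be the canonical model of a variety of general type of dimension $r$, let $G$ be a subgroup of $\Aut F$, and set $V=F/G$. There exist $k\geq 1$ and a vector space $S$ of $k$-canonical forms of $\CC(V)$, whose ratios generate $\CC(V)$, such that for every $s\in S$:
\begin{itemize}
\item[(i)] $s$ is regular as a form of $\CC(F)$;
\item[(ii)] $\wt_v s\geq\epsilon(r)$ for every divisorial valuation $v$ of $\CC(V)$.
\end{itemize}
\end{Lemma}

{\it Proof:} By the ramification formula, $K_F$ is the pull-back of $K_V+D$, where $D$ has coefficients in $I$. Since $F$ has canonical singularities, $(V,D)$ is klt, and $K_V+D$ is ample. A klt pair has only finitely many exceptional divisors of log discrepancy $<\epsilon$. Call them $E_1,\ldots,E_l$, and call $a_1,\ldots,a_l$ their log discrepancies. By [BCHM] cor.~1.4.3, there is a projective birational morphism $\mu:V'\to V$, with $V'$ normal and $\QQ$-factorial, whose exceptional divisors are exactly the $E_j$. Let $D'$ be the strict transform of $D$ and let $E=\sum E_j$. Then
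$$
\mu^*(K_V+D)=K_{V'}+D'+\sum(1-a_j)E_j .
$$
Since $1-\epsilon<1-a_j<1$, the pair $(V',D'+(1-\epsilon)E)$ is klt and $K_{V'}+D'+E$ is big. By \ref{acc}(a), the pair $(V',D'+E)$ is log canonical. By \ref{acc}(b), $K_{V'}+\Theta$ is big, where $\Theta=(1-\epsilon)(D'+E)$. Take $S=H^0(V',k(K_{V'}+\Theta))$ with $k$ large and divisible.

As $\Theta\leq D'+\sum(1-a_j)E_j$, every $s\in S$ is a section of $k(K_V+D)$. It pulls back to a section of $kK_F$, which gives (i). If $v$ is a divisor on $V'$, then (ii) holds because the coefficients of $\Theta$ are at most $1-\epsilon$. Any other $v$ is exceptional over $V$ and distinct from the $E_j$. Its log discrepancy with respect to $(V,D)$ is then at least $\epsilon$, and (ii) follows from \ref{weights}.\qed

\begin{Proposition}\label{quot}
With $F$ and $G$ as in lemma \ref{forms}, the quotient $F^m/G$ by the diagonal action is of general type for every $m\geq 1/\epsilon(r)$.
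\end{Proposition}

{\it Proof:} Set $L=\CC(F^m)$ and $K=L^G$. The field $K$ is a finite extension of $\CC(V^m)$. For $s_1,\ldots,s_m\in S$, consider the $k$-canonical form
$$
\theta=p_1^*s_1\wedge\cdots\wedge p_m^*s_m .
$$
The ratios of these forms generate $\CC(V^m)$, so it is enough to show that $\wt_v\theta\geq 1$ for every divisorial valuation $v$ of $K$. Set $K_i=p_i^*\CC(V)$ and $L_i=p_i^*\CC(F)$.

Suppose first that $v$ is trivial on some $K_i$. Since $G$ acts faithfully on $L_i$, we have $L=KL_i$. The algebra $\cO_v\otimes_{K_i}L_i$ is \'etale over $\cO_v$, so $v$ is unramified in $L$. By lemma \ref{forms}(i), $\theta$ is regular as a form of $L$. Hence $\wt_v\theta\geq1$ by (2).

Otherwise, $v$ restricts on each $K_i$ to $e_iv_i$, with $v_i$ divisorial and $e_i\geq 1$. Write $p_i^*s_i=b_i\beta_i^k$, where $\beta_i$ generates $\wedge^r\Omega_{v_i}$. By (1) and lemma \ref{forms}(ii),
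$$
\wt_v\theta\ \geq\ \sum_i \frac{e_i\,v_i(b_i)}{k}\ \geq\ m\epsilon\ \geq\ 1. \eqno\qed
$$

\begin{para}\label{fol}
We now turn to families of maximal variation. By [AK] thm.~2.1, after a birational modification of $f:X\to B$, we may assume that $X$ and $B$ are smooth and that $f$ is toroidal with respect to normal crossing divisors $D\subset X$ and $\Sigma\subset B$. Then $f^{-1}(\Sigma)\subset D$, and $f^*\Omega_B(\log\Sigma)$ is a subbundle of $\Omega_X(\log D)$. In particular, $f$ is smooth over $B\setminus\Sigma$. We keep these assumptions until the end of the section.

Let $\cF=\ker(T_X\to f^*T_B)$ be the foliation defined by $f$, and let $\cO(K_\cF)=(\det\cF)^{*}$. The rational sections of $K_\cF$ are the relative $r$-forms of $\CC(X)$ over $\CC(B)$. Let $E$ be a prime divisor on a smooth model of $\CC(X)$, let $\xi_1,\ldots,\xi_r$ be a basis of the induced foliation at the generic point of $E$, and let $\eta$ generate $K_\cF$ at the center of $E$ on $X$. Recall that $\cF$ is {\it log canonical} if, for every such $E$, the function $\eta(\xi_1,\ldots,\xi_r)$ has at most a simple pole along $E$, and has no pole when all the $\xi_j$ are tangent to $E$. We will use the following result.

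\smallskip
\textsc{Gap theorem for foliations} ([CLSS] thm.~2.7, with $t=1$). {\it For every $d$ there exists $\tau(d)>0$ with the following property. If $\cF$ is a log canonical algebraically integrable foliation on a smooth projective variety $X$ of dimension at most $d$, and $K_\cF$ is big, then $sK_\cF+(1-s)K_X$ is big for $1-\tau(d)<s\leq 1$.}
\end{para}

\begin{Lemma}\label{lc}
Every local section of $K_\cF$ is locally induced by a section of $\Omega^r_X(\log D)$, and $\cF$ is log canonical.
\end{Lemma}

{\it Proof:} The dual of the vector bundle $Q=\Omega_X(\log D)/f^*\Omega_B(\log\Sigma)$ is a subsheaf of $\cF$ of the same rank. Hence $\cO(K_\cF)\subset\det Q$, and $\det Q$ is a quotient of $\Omega^r_X(\log D)$. This proves the first assertion. With the notation of \ref{fol} and $v=\ord_E$, it follows that $\eta$ is induced by an element of $\wedge^r\Omega_v$. Such a form has at most a simple pole along $E$, and it takes regular values on vector fields tangent to $E$.\qed

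\begin{Lemma}\label{big}
If $f$ has maximal variation, then $K_\cF$ is big.
\end{Lemma}

{\it Proof:} Since the moduli stack is proper, there exist a smooth projective variety $B'$, generically finite over $B$, and a stable family $\pi:Y\to B'$ whose generic fiber is the canonical model of the generic fiber of $X\times_BB'$. The variety $Y$ is normal and $\pi$ has maximal variation, so $K_{Y/B'}$ is big ([PX] prop.~2.15). Let $\rho:X'\to X$ be the normalization of $X$ in $\CC(Y)$. It is enough to show that, for $k$ divisible, every $\sigma\in H^0(Y,kK_{Y/B'})$ is a section of $\rho^*(kK_\cF)$. Let then $v=\ord_E$ for a prime divisor $E\subset X$, let $\eta$ generate $K_\cF$ at the generic point of $E$, and let $v'$ be a divisorial valuation of $\CC(Y)$ above $v$. We have to check that $v'(\sigma/\eta^k)\geq0$.

If $E$ dominates $B$, this holds because the generic fiber of $\pi$ has canonical singularities.

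Otherwise, $v$ restricts to a multiple of a divisorial valuation $v_0$ of $\CC(B)$. Let $\beta$ generate $\det\Omega_{v_0}$. A vector field in $\cF$ kills a uniformizer of $v_0$, so it is tangent to $E$. Therefore the stalk of $\cF$ at $E$ is the dual of the free module $\Omega_v/(\cO_v\otimes\Omega_{v_0})$. This says that $\wt_v(\eta\wedge\beta)=0$, hence $\wt_{v'}(\eta\wedge\beta)=0$ by (2).

After blowing up $B'$ and pulling back $Y$ and $\sigma$, we may assume that the center of $v'$ on $B'$ is a prime divisor $\Delta$. By (2), $\beta$ generates $K_{B'}+\Delta$ at the generic point of $\Delta$. As $\pi$ is stable, the pair $(Y,\pi^*\Delta)$ is log canonical over this point. Thus $\wt_{v'}(\sigma\wedge\beta^k)\geq 0$, and this weight equals $v'(\sigma/\eta^k)/k$.\qed

\begin{Proposition}\label{maxvar}
Let $f:X\to B$ be a family of maximal variation with $\dim X\leq d$. Then $X^n_B$ is of general type for every $n>1/\tau(d)$.
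\end{Proposition}

{\it Proof:} This is clear if $B$ is a point. Otherwise take $f$ as in \ref{fol}. By lemmas \ref{lc} and \ref{big} and the gap theorem, $H=K_X+(n-1)K_\cF$ is big. Choose $k$ such that $|kH|$ is birational, and let $s_1,\ldots,s_n\in H^0(X,kH)$. Over $B\setminus\Sigma$, we have $H=f^*K_B+nK_{X/B}$, hence $\sum p_i^*H=nK_{X^n_B}$. So
$$
\theta=p_1^*s_1\otimes\cdots\otimes p_n^*s_n
$$
is a $kn$-canonical form of $\CC(X^n_B)$. The ratios of these forms generate this field, and we will show that they are regular.

Let $v$ be a divisorial valuation of $\CC(X^n_B)$, with center $x$. Let $\alpha_i$ and $\eta_i$ generate $K_X$ and $K_\cF$ at $p_i(x)$. Then $s_i$ is a regular multiple of $\alpha_i^k\eta_i^{k(n-1)}$. Regrouping the factors, $\theta$ is a regular multiple of $(\theta_1\otimes\cdots\otimes\theta_n)^k$, where
$$
\theta_i=p_i^*\alpha_i\wedge\bigwedge_{j\neq i}p_j^*\eta_j .
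$$
Here the relative forms $\eta_j$ may be replaced by any $r$-forms inducing them, because $\alpha_i$ is divisible by a form of top degree on $B$. It is enough to see that $\wt_v\theta_i\geq 1$ for each $i$.

If $x$ lies over $B\setminus\Sigma$, then $X^n_B$ is smooth at $x$ and $\theta_i$ generates its canonical sheaf, so we are done. If not, $p_i(x)\in D$. Then $\alpha_i=h\alpha'$, where $h$ is a local equation of $D$ and $\alpha'$ is a section of $\det\Omega_X(\log D)$. By lemma \ref{lc}, the $\eta_j$ are induced by logarithmic forms as well. Since $p_i^*h$ vanishes at $x$, (1) gives $\wt_v\theta_i\geq v(p_i^*h)\geq1$.\qed

\section{Families of bounded dimension}

In this section $f:X\to B$ is an arbitrary family, with fibers of dimension $r$, and the $W_n$ are the varieties attached to it in \ref{families}.

\begin{Definition}
The correlation exponent of $f$ is the least integer $n_0\geq1$ such that, for every $n\geq n_0$, there is a dominant rational map from $X^n_B$ to a variety of general type of dimension $nr+\Var f$.
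\end{Definition}

Proposition \ref{maxvar} does not apply to $W_1\dashrightarrow W_0$, whose fibers may well be rational. The next lemma provides a substitute of bounded dimension.

\begin{Lemma}\label{var}
Let $m\geq 1/\epsilon(r)$. Then $W_{m+1}\dashrightarrow W_0$ is birational to a family of maximal variation.
\end{Lemma}

{\it Proof:} For $z\in W_0$ general, set $T_z=F_z^{m+1}/\Aut F_z$. It is of general type by prop.~\ref{quot}, so we do have a family. By the same proposition, the projection
$$
T_z\longrightarrow F_z^m/\Aut F_z
$$
has a target of general type. Its general fibers are isomorphic to $F_z$.

Now fix a variety $T$. By the Iitaka--Severi theorem ([KO], [Ma], [HM]), there are only finitely many dominant rational maps from $T$ to varieties of general type, up to birational equivalence of the target. If $T_z$ is birational to $T$, then $F_z$ is birational to the general fibers of one of these maps. This leaves finitely many possibilities for the birational class of $F_z$, hence for $z$.\qed

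\begin{Theorem}\label{main}
For every $d$ there exists an integer $n(d)$ such that, for every family $f:X\to B$ of varieties of general type with $\dim X\leq d$ and every $n\geq n(d)$, the variety $W_n$ is of general type. In particular, the correlation exponent of $f$ is at most $n(d)$.
\end{Theorem}

{\it Proof:} Choose an integer $m$ with $m\geq1/\epsilon(r)$ for all $r\leq d$, and an integer $l>1/\tau\big((m+1)d\big)$. Set $n(d)=(m+1)\,l$.

We have $\dim W_{m+1}=(m+1)r+\Var f\leq(m+1)d$. By lemma \ref{var} and prop.~\ref{maxvar}, the fibered power $(W_{m+1})^l_{W_0}$ is of general type. Dividing the $n(d)$ factors into $l$ blocks of $m+1$ gives a rational map
$$
W_{n(d)}\dashrightarrow (W_{m+1})^l_{W_0}.
$$
Over a general $z\in W_0$, it is the finite surjective morphism
$$
F_z^{(m+1)l}/\Aut F_z\longrightarrow (F_z^{m+1}/\Aut F_z)^l .
$$
So the map is dominant and generically finite, and $W_{n(d)}$ is of general type. By \ref{families}, the same holds for $W_n$ when $n\geq n(d)$. The last assertion follows from (3).\qed

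\begin{Remark}
The bound has to grow with the dimension of the base. If $B$ is a $b$-dimensional linear system of plane curves of degree $\geq4$ with smooth general member, then $X^n_B$ is rational for $n\leq b$, being generically a projective bundle over $(\PP^2)^n$.

It also has to grow with the dimension of the fibers. Let $e=r+3$, and let $F\subset\PP^{r+1}$ be a smooth hypersurface $y^e=P(x_0,\ldots,x_r)$, so that $K_F=\cO(1)$. For the pencil $ty^e=P(x)$, the power $X^n_B$ is birational to $(F^n/\mu_e)\times\PP^1$, where $\mu_e$ acts on $y$. It dominates a variety of general type of dimension $nr$ only if $F^n/\mu_e$ is of general type. Let $R\subset F$ be the divisor $y=0$, and let $v$ be the multiplicity along $R^n\subset F^n$. This valuation has log discrepancy $n$, and ramification index $e$ over the quotient. A nonzero section of $kK_{F^n}$ has multiplicity at most $nk$ along $R^n$. If it is invariant, its weight on the quotient is therefore at most $2n/e$, by (2). So the correlation exponent of the pencil is at least $(r+3)/2$.
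\end{Remark}

\section{Appendix}

For families of curves, we give here an explicit bound which does not involve the base. As in [CHM], we look for forms on a fibered power which vanish enough to descend to a finite quotient. We obtain them from the slope inequality of [CH] and from determinants of abelian differentials, whose divisors appear in [Lo]. The following estimate is of the kind used in the Reid--Tai criterion ([Ta]).

\begin{Lemma}\label{age}
Let $\gamma$ be a nontrivial automorphism of a stable curve $C$ of genus $g\geq2$. Let $\exp(2\pi i a_j)$, $0\leq a_j<1$, be its eigenvalues on $H^0(C,\omega_C)$. Then $a_1+\cdots+a_g\geq1/6$.
\end{Lemma}

{\it Proof:} By [DM] thm.~1.13, $\gamma$ acts nontrivially on $\Pic^0C$, hence on its cotangent space $H^0(C,\omega_C)$. So some eigenvalue has order $l\geq2$. If $l\leq 6$, we are done.

Assume $l\geq7$. The space $H^0(C,\omega_C)$ is an extension of the first homology of the dual graph by the space of holomorphic forms on the normalization. Its direct sum with its complex conjugate is thus a representation defined over $\QQ$. Hence, for every $b$ prime to $l$ with $0<b<l$, one of $b/l$ and $1-b/l$ occurs among the $a_j$. Take $b=(l-1)/2$, $l/2-1$ or $l/2-2$, according as $l$ is odd, divisible by $4$, or neither. Both $b/l$ and $1-b/l$ are then at least $1/2-2/7>1/6$.\qed

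\begin{Proposition}\label{curves}
For every family of curves of genus $g\geq2$ and every $n\geq 8g+4$, the variety $W_n$ is of general type.
\end{Proposition}

{\it Proof:} We regard $W_0$ as a subvariety of $\overline M_g$. The normalization of $\overline M_g$ in the moduli space of smooth curves with a level $3$ structure is projective and carries a stable curve ([dJ] 2.24). Choose a component of the inverse image of $W_0$ which dominates it, and let $G\subset GL_{2g}(\ZZ/3)$ be its stabilizer. Equivariant resolution gives a smooth projective $G$-variety $Z$ and an equivariant stable curve $\pi:Y\to Z$ of maximal variation, whose singular fibers lie exactly over a simple normal crossing divisor $\Delta$. An element of $G$ which fixes a smooth fiber pointwise preserves its level structure, so it is trivial. The variety $W_n$ is birational to $Y^n_Z/G$. Set $L=\CC(Y^n_Z)$ and $K=L^G$.

Let $\omega$ be the relative dualizing sheaf of $\pi$, let $\lambda=\det\pi_*\omega$, and let $\delta$ be the pull-back of the boundary divisor of the moduli stack. Its support is $\Delta$. We use two known facts.
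\begin{itemize}
\item[(a)] $K_Z+\Delta$ is big, because $Z\setminus\Delta$ carries a smooth family of canonically polarized varieties of maximal variation ([CP]).
\item[(b)] $(8g+4)\lambda-g\delta$ has nonnegative degree on every curve not contained in $\Delta$ ([CH]). Hence it is pseudo-effective ([BDPP]), and so is $\lambda$.
\end{itemize}
Both are empty statements if $Z$ is a point, a case which the argument below includes. As $n\geq8g+4$, there is a rational number $c$, with $1<c\leq4/3$, such that $K_Z+\Delta+\frac ng\lambda-c\delta$ is big. Multiplying a section of a multiple by its translates, we get, for some $k$ divisible by $g$ with $kc\in\ZZ$, a nonzero $G$-invariant section
$$
\alpha\in H^0\Big(Z,\ k(K_Z+\Delta)+\frac{kn}{g}\lambda-kc\,\delta\Big).
$$

On $Y^n_Z$, set $\psi_i=p_i^*\omega$ and $\cL=K_Z+\Delta+\sum\psi_i$, omitting the pull-back from $Z$. The sheaf $\omega$ is nef and relatively ample, so $\cL$ is big by (a). For a set $J$ of $g$ indices, the determinant of the evaluation map $\pi_*\omega\to\bigoplus_{i\in J}\psi_i$ is a nonzero invariant section of $\sum_{i\in J}\psi_i-\lambda$. Let $\Pi$ be the product of these sections over the $n$ sets of $g$ consecutive indices in $\ZZ/n$. Then
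$$
\theta=\alpha\,\Pi^{k/g}
$$
is a nonzero invariant section of $k\cL$, hence a $k$-canonical form of $K$.

Let $v$ be a divisorial valuation of $K$, and let $v'$ be a divisorial valuation of $L$ above it, with ramification index $e$. Let $\xi$ be the center of $v'$ on $Z$. We call $v$ {\it ordinary} if $e=1$ and $\xi\notin\Delta$.

Near a node, $Y$ is \'etale locally given by an equation $uu'=q$, with $q$ a monomial in equations of $\Delta$. So $\omega$ is a quotient of the locally free sheaf $\Omega_Y(\log)$ of forms with logarithmic poles along $\pi^{-1}(\Delta)$. The sections of this sheaf at the center of $v'$ on any factor pull back into $\Omega_{v'}$. By (1) and (2), every invariant section $\theta'$ of a multiple of $\cL$ therefore satisfies
$$
\wt_v\theta'\geq0,\qquad\text{and}\qquad\wt_v\theta'\geq1\ \text{ if $v$ is ordinary}. \leqno(4)
$$
The second inequality holds because $Y^n_Z$ is smooth over $Z\setminus\Delta$, with canonical class $\cL$. We claim that
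$$
\wt_v\theta\geq c\quad\text{if $v$ is not ordinary}. \leqno(5)
$$

Let $\gamma$ be the generator of the inertia group of $v'$ which multiplies a uniformizer by $\exp(2\pi i/e)$. It fixes the centers of $v'$ on $Z$ and on each factor $Y$, and acts trivially on their residue fields. Choose a basis $\eta_1,\ldots,\eta_g$ of $\pi_*\omega$ at $\xi$ such that $\gamma^*\eta_j=\exp(2\pi i a_j)\eta_j$, with $0\leq a_j<1$. By averaging, $p_i^*\eta_j$ is induced by a form $\phi_{ij}\in\Omega_{v'}$, pulled back from $\Omega_Y(\log)$, which has the same eigenvalue. By (2), $\Omega_{v'}$ has a $\gamma$-invariant basis. The nonzero coefficients of $\phi_{ij}$ in this basis have nonnegative valuations congruent to $ea_j$ modulo $e$. Hence these valuations are at least $ea_j$.

Let $\beta$ generate $K_Z+\Delta$ at $\xi$, and let $h$ be a local equation of $\delta$. Expanding the determinants, $\theta$ is a regular multiple of $h^{kc}$ times a signed sum of terms
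$$
\bigotimes_{l=1}^k\big(\beta\wedge\phi_{1,j(1,l)}\wedge\cdots\wedge\phi_{n,j(n,l)}\big).
$$
In each term, every $j\in\{1,\ldots,g\}$ occurs exactly $kn/g$ times among the $j(i,l)$. By (1) and (2),
$$
\wt_v\theta\ \geq\ c\,\frac{v'(h)}{e}+\frac ng\,(a_1+\cdots+a_g).
$$

Let $z$ be a general closed point of the closure of $\xi$. If $\gamma$ acts nontrivially on $Y_z$, then lemma \ref{age} gives $\wt_v\theta\geq n/(6g)>4/3\geq c$. Suppose that $\gamma$ acts trivially on $Y_z$. This fiber is then singular, since otherwise $\gamma=1$ and $v$ would be ordinary. The line bundle $\cO(\delta)$ comes from the moduli stack, so $\gamma$ acts trivially on its fiber at $z$. Thus $h$ may be chosen $\gamma$-invariant. Then $v'(h)$ is a positive multiple of $e$, and $\wt_v\theta\geq c$ again. This proves (5).

Finally, since $\cL$ is big, there is $k'$ such that the ratios of the invariant sections $\theta'$ of $k'\cL$ generate a subfield of $K$ of full transcendence degree. Choose $m$ with $mkc\geq mk+k'$. By (4) and (5), all the weights of the forms $\theta^m\theta'$ are $\geq1$. So $W_n$ is of general type.\qed

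\begin{Corollary}\label{sub}
Let $g\geq 2$, let $T$ be a subvariety of the coarse moduli space $M_{g,N}$, and let $b$ be the dimension of its image in $M_g$. If
$$
\dim T-b\ \geq\ \min\{8g+4,\ n(b+1)\},
$$
then $T$ is of general type. This is so in particular if $\dim T\geq 11g+1$.
\end{Corollary}

{\it Proof:} A finite cover of the image of $T$ carries a family of curves whose total space has dimension $b+1$. Let $W_n$ be attached to this family, with $n=\dim T-b$. Among the $N$ marked points, some $n$ vary independently on the general fibers of $T$ over $M_g$. Forgetting the others gives a dominant generically finite map $T\dashrightarrow W_n$. We conclude by thm.~\ref{main} and prop.~\ref{curves}. For the last assertion, note that $b\leq3g-3$.\qed

\begin{Remark}
The curves of bidegree $(2,g+1)$ on $\PP^1\times\PP^1$ form a linear system of dimension $3g+5$. For this family $X^n_B$ is rational when $n\leq 3g+5$, so the linear growth in prop.~\ref{curves} cannot be improved. More precisely, consider the family of all curves $y^2=P(x_0,x_1)$, with $P$ a form of degree $2g+2$. The general fibers of $X^n_B\dashrightarrow W_n$ are orbits of a connected linear group, so every dominant map from $X^n_B$ to a variety of general type factors through $W_n$. By [Sc] and [BM], the correlation exponent of this family is $4g+7$. We do not know whether any family of curves of genus $g$ has a larger one.
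\end{Remark}

\end{document}
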